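\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\par\noindent\textit{Proof:}\ }{\hfill$\lhd$\par\medskip}

\newcommand{\DISP}{\textsc{Shortest Two Disjoint Paths}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\md}{\mathrm{mid}}
\newcommand{\cost}{\operatorname{cost}}

\title{Shortest Disjoint Paths in Conservative Graphs\\ with Few Negative Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

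\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected $n$-vertex graph with conservative edge weights, meaning that no cycle has negative weight, and suppose that its negative edges form $c$ trees. We study the problem of finding $k$ openly disjoint paths of minimum total weight between two given vertices of~$G$. Schlotter gave an $n^{O(c)}$-time algorithm for $k=2$. She asked whether this case is fixed-parameter tractable in~$c$, and whether the problem is polynomial-time solvable for fixed $k\ge3$ and fixed~$c$. We settle both questions. For $k=2$ we give a deterministic algorithm running in $21^c\, n^{O(1)}$ time; no $2^{o(c)}n^{O(1)}$-time algorithm exists under the Exponential Time Hypothesis. For every $k\ge3$ the problem is $\NP$-hard already for $c=1$.
\end{abstract}

\section{Introduction}

Connecting two vertices of a network by disjoint paths as cheaply as possible is one of the classical applications of network flows. If all edge weights are non-negative, then a minimum-cost flow computation finds $k$ openly disjoint $(s,t)$-paths of minimum total weight for any~$k$~\cite{Suurballe,Schrijver}. The same method works in digraphs with negative arcs, provided that the weights are \emph{conservative}, i.e., that no cycle has negative weight. It fails in undirected conservative graphs, where a flow can profit from traversing a negative edge back and forth. A single shortest path can still be found in such graphs by matching techniques~\cite[Section~29.2]{Schrijver}, but Schlotter and Seb\H{o}~\cite{SS} proved that finding two openly disjoint paths of minimum total weight is $\NP$-hard.

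The negative edges of a conservative graph form a forest, and the number~$c$ of its trees has proved to be a useful measure of difficulty. Kir\'aly~\cite{Kiraly} computed shortest paths in conservative mixed graphs in $O(2^cn^4)$ time, where $c$ counts the trees formed by the negative undirected edges. Schlotter and Seb\H{o}~\cite{SS} found a shortest odd cycle in an undirected conservative graph within the same time bound. J\"uttner et al.~\cite{JKMPSY} gave a polynomial-time algorithm for shortest odd paths when $c=1$.

The work closest to ours is that of Schlotter~\cite{Sch}, who solved the two-path problem in $O(n^{2c+9})$ time. To our knowledge this is the best previous bound in terms of~$c$. Her paper ends with two questions. Is the problem fixed-parameter tractable with parameter~$c$? Can $k\ge3$ paths be found in polynomial time when $k$ and~$c$ are constants?

\medskip
\noindent{\bf Our contribution.}
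We answer both questions for the following problem.
\begin{center}
\fbox{\parbox{13.8cm}{
\textsc{Shortest $k$ Disjoint Paths}:\\[2pt]
\begin{tabular}{p{1cm}p{11.8cm}}
Input: & An undirected graph $G=(V,E)$ with conservative weights $w\colon E\to\mathbb{Q}$, and distinct terminals $s,t\in V$.\\
Task: & Among all sets of $k$ distinct $(s,t)$-paths that pairwise share only $s$ and~$t$, find one of minimum total weight, or report that there is none.
\end{tabular}}}
\end{center}
For $k=2$ this is the \DISP{} problem of~\cite{Sch}. Our main result is that it is fixed-parameter tractable, with a single-exponential dependence on~$c$.

\begin{theorem}\label{thm:main}
\DISP{} can be solved deterministically in $21^c\,n^{O(1)}$ time on $n$-vertex graphs whose negative edges form $c$ trees.
\end{theorem}

The bound counts arithmetic operations on numbers of polynomial size, and does not depend on the magnitude of the weights. In particular, the problem is solvable in strongly polynomial time for $c=O(\log n)$. Theorem~\ref{thm:main} is best possible in two respects: the exponent must be linear in~$c$ under the Exponential Time Hypothesis (ETH), and a third path cannot be added.

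\begin{theorem}\label{thm:hard}
The following hold even if all edge weights are in $\{-1,1\}$.
\begin{description}
\item[(1)] Unless ETH fails, \DISP{} has no $2^{o(c)}n^{O(1)}$-time algorithm.
\item[(2)] For every $k\ge3$, \textsc{Shortest $k$ Disjoint Paths} is $\NP$-hard on instances whose negative edges form a single tree.
\end{description}
\end{theorem}

Our algorithm has two layers. The outer layer cuts an optimal solution into pieces and reassembles them by dynamic programming. It builds on the structural analysis of~\cite{Sch}, and on the idea of indexing a table by sets of negative trees, used in~\cite{Kiraly,Sch}. We obtain a short, self-contained version of this analysis from one observation: negative edges can be used to repair connectivity free of charge.

The main difficulty lies in the pieces that visit each negative tree at most once. Schlotter handles such solutions by guessing the vertex at which each tree is entered, at the cost of a factor~$n^c$. Our inner layer avoids this guess. From a laminar packing of cuts we derive potentials that make the cost of travelling between trees non-negative and give the cost of crossing a tree an ultrametric form. We then compute two cheapest disjoint paths from the source to trees that are still undecided. An exchange argument shows that some optimal solution either uses one of the two entry vertices so found, or uses one of the corresponding trees in a restricted way. Each tree is decided after two such steps, so the search tree has $2^{O(c)}$ leaves.

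Theorem~\ref{thm:hard} uses a variant of the reduction of Schlotter and Seb\H{o}~\cite{SS}. Part~(1) only requires keeping track of its size. The new ingredient in part~(2) is a vertex that ties all negative edges into one tree and is occupied by a third path.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:structure} shows how optimal solutions can be cut into pieces and how pieces can be combined. Section~\ref{sec:alg} proves Theorem~\ref{thm:main}: the outer layer is in Section~\ref{sec:outer}, the inner layer in Sections~\ref{sec:potentials} and~\ref{sec:simple}, and the two are put together in Section~\ref{sec:assemble}. Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}, and Section~\ref{sec:conclusion} lists some remaining questions.

\section{Notation}\label{sec:notation}

Undirected graphs are simple, and a path may consist of a single vertex. We often identify a subgraph with its edge set. We write $P[u,v]$ for the subpath of a path~$P$ between $u$ and~$v$, and $T[u,v]$ for the $(u,v)$-path in a tree~$T$. The weight of a multiset of edges is counted with multiplicities. The symmetric difference is denoted by~$\triangle$, and $\delta(K)$ is the set of edges with exactly one end in the vertex set~$K$.

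Throughout, $w$ is conservative on $G=(V,E)$. Let $E^-$ be the set of negative edges and $V^-$ the set of their ends. The components of the forest $(V^-,E^-)$ are the \emph{negative trees}. They form the set~$\T$, and $c=|\T|$.

For two-element sets $X,X'\subseteq V$, an \emph{$(X,X')$-linkage} is a pair of vertex-disjoint paths, each leading from a vertex of~$X$ to a vertex of~$X'$. A \emph{run} of a linkage~$L$ is a component of the graph $(V(L)\cap V^-,E(L)\cap E^-)$. Thus a run is a subpath of one of the two paths, possibly a single vertex, and it lies in one negative tree. We call $L$ \emph{simple} if each negative tree contains at most one run of~$L$.

A \emph{normal instance} consists of a conservative graph and two sets $X_s=\{s_1,s_2\}$ and $X_t=\{t_1,t_2\}$, where the four terminals are distinct and lie outside~$V^-$. By a linkage of a normal instance we mean an $(X_s,X_t)$-linkage.

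\section{Structural Observations}\label{sec:structure}

In Section~\ref{sec:weights} we draw some consequences of conservativeness and reduce our problem to normal instances. Section~\ref{sec:rungs} describes how an optimal linkage meets the negative trees. Section~\ref{sec:combine} turns this description into a decomposition suitable for dynamic programming.

\subsection{Consequences of Conservative Weights}\label{sec:weights}

The first lemma is standard; it appears for closed walks in~\cite{Sch}.

\begin{lemma}\label{lem:even}
Let $H$ be a multiset of edges in which every vertex has even degree and no negative edge is repeated. Then $w(H)\ge0$.
\end{lemma}

\begin{proof}
Deleting two copies of a repeated edge preserves the assumptions and does not increase the weight. Once no edge is repeated, $H$ is an edge-disjoint union of cycles.
\end{proof}

The next lemma allows us to add negative edges to a tentative solution without paying for them.

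\begin{lemma}\label{lem:free}
In a normal instance, let $H$ be a multiset of edges in which no negative edge is repeated and whose vertices of odd degree are exactly the four terminals. Then every linkage~$L$ that uses only edges of $H\cup E^-$ satisfies $w(L)\le w(H)$.
\end{lemma}

\begin{proof}
Let $L'$ consist of the edges of~$L$ that occur in~$H$, and let $L''=L\setminus L'\subseteq E^-$. Remove one copy of each edge of~$L'$ from~$H$ and add~$L''$. Lemma~\ref{lem:even} applies to the resulting multiset, so $w(H)-w(L')+w(L'')\ge0$. Hence $w(L)=w(L')+w(L'')\le w(H)+2w(L'')\le w(H)$.
\end{proof}

\begin{lemma}\label{lem:normal}
From an instance of \DISP{} we can construct in polynomial time at most $n^2$ normal instances, each with $n+6$ vertices and at most $c+2$ negative trees, with the following property. Every linkage of these instances yields a pair of openly disjoint $(s,t)$-paths of the same weight, and every such pair arises in this way.
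\end{lemma}

\begin{proof}
Choose an edge $e$ at~$s$ and an edge $e'$ at~$t$. Split $s$ into two vertices, one incident with~$e$ and the other with the remaining edges at~$s$. Attach a new pendant vertex to each of them by an edge of weight zero, and call these pendant vertices $s_1$ and~$s_2$. Treat $t$ and~$e'$ in the same way to obtain $t_1$ and~$t_2$.

Each split creates at most one additional negative tree. A cycle of the new graph is an edge set with even degrees in~$G$, so the new graph is conservative by Lemma~\ref{lem:even}. Linkages correspond to pairs of openly disjoint $(s,t)$-paths that use $e$ and~$e'$. It remains to try all choices of $e$ and~$e'$.
\end{proof}

\subsection{Runs and Rungs of an Optimal Linkage}\label{sec:rungs}

Fix a normal instance that has a linkage. Among its linkages of minimum weight, let $L=(P_1,P_2)$ be one with the fewest non-negative edges. We order the vertices and the runs on each~$P_i$ from $X_s$ towards~$X_t$. Applying Lemma~\ref{lem:free} with $H=L$ shows that
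\begin{equation}\label{eq:minimal}
\text{every linkage contained in $L\cup E^-$ uses all non-negative edges of $L$.}
\end{equation}

A \emph{rung} is a path with at least one edge that lies in a negative tree, has both ends on~$L$, and has no edge or inner vertex on~$L$. The next two lemmas are versions of the observations in~\cite{Sch} on shortcuts and on the order in which the two paths visit the trees.

\begin{lemma}\label{lem:rungs}
\textup{(a)} Every rung has one end on~$P_1$ and one on~$P_2$.
\textup{(b)} Distinct rungs share no inner vertex and no edge.
\textup{(c)} There are no two rungs $\rho,\rho'$ such that the end of~$\rho$ strictly precedes that of~$\rho'$ on~$P_1$ and strictly follows it on~$P_2$.
\end{lemma}

\begin{proof}
(a) If both ends $u,v$ of a rung lie on~$P_i$, replace $P_i[u,v]$ by the rung. Since $E^-$ is acyclic, $P_i[u,v]$ contains a non-negative edge. This contradicts~\eqref{eq:minimal}.

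(b) Suppose that two distinct rungs share an inner vertex. Its component in the forest $(V^-,E^-)-V(L)$ is then joined to~$L$ by at least three negative edges. By acyclicity these edges have distinct ends on~$L$. Two of the ends lie on the same~$P_i$, contradicting~(a). Rungs that share an edge but no inner vertex both consist of that edge alone.

(c) Let $u,u'$ be the ends of $\rho,\rho'$ on~$P_1$, and $v,v'$ their ends on~$P_2$. Form one path by following $P_1$ to~$u$, then~$\rho$, then $P_2$ from~$v$. Form another by following $P_2$ to~$v'$, then~$\rho'$, then $P_1$ from~$u'$. By~(b) this is a linkage. It omits $P_1[u,u']$ and $P_2[v',v]$, which form a cycle with the two rungs and therefore contain a non-negative edge. This contradicts~\eqref{eq:minimal}.
\end{proof}

By Lemma~\ref{lem:rungs} the rungs are linearly ordered. We write $\rho<\rho'$ if $\rho\ne\rho'$ and on both paths the end of~$\rho$ precedes or equals the end of~$\rho'$.

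For a negative tree~$T$ that meets~$L$, the \emph{run graph} of~$T$ has the runs in~$T$ as its vertices and the rungs in~$T$ as its edges. It is connected, because a path of~$T$ between two vertices of~$L$ splits into rungs and edges of~$L$. It has no cycles or parallel edges, because $T$ is acyclic. We call $T$ \emph{private} if it contains exactly one run, and \emph{shared} if it contains more. A shared tree meets both paths, and each of its runs is incident with a rung.

\begin{lemma}\label{lem:order}
For any two shared trees, all runs of one of them precede all runs of the other on both $P_1$ and~$P_2$.
\end{lemma}

\begin{proof}
Let $T$ and~$T'$ be shared, and let $\rho'$ be any rung of~$T'$. Each run of~$T$ lies either before or after the end of~$\rho'$ on its path. By Lemma~\ref{lem:rungs}(c), no rung of~$T$ joins runs of different kinds. As the run graph is connected, the runs of~$T$ lie either all before~$\rho'$ or all after it. The same holds with $T$ and~$T'$ exchanged.

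Take a rung $\rho$ of~$T$ and a rung $\rho'$ of~$T'$, say with $\rho<\rho'$. Then all runs of~$T'$ lie after~$\rho$. Thus every rung $\rho''$ of~$T'$ satisfies $\rho<\rho''$, and so all runs of~$T$ lie before~$\rho''$. Since every run of~$T'$ contains the end of a rung, the lemma follows.
\end{proof}

A \emph{slice} is a set consisting of one vertex of~$P_1$ and one of~$P_2$. The \emph{first slice} of a shared tree~$T$ consists of the first vertices of $P_1$ and~$P_2$ in~$T$, and its \emph{last slice} is defined analogously. A \emph{half} of~$T$ is the vertex set of a component of $T-e$ for some edge~$e$ of~$T$. We now show that between these two slices the paths take turns in following~$T$. This is the phenomenon behind the partial solutions of~\cite{Sch}.

\begin{lemma}\label{lem:shared}
Let $T$ be a shared tree. There are slices $X_0,\dots,X_q\subseteq V(T)$, appearing in this order and leading from the first slice of~$T$ to its last slice, and sets $\emptyset=B_0\subseteq B_1\subseteq\dots\subseteq B_q=V(T)$, where $B_1,\dots,B_{q-1}$ are halves of~$T$, such that for $1\le j\le q$ the portion $L_j$ of~$L$ between $X_{j-1}$ and~$X_j$ has the following properties:
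\begin{description}
\item[(i)] $X_{j-1}\subseteq B_j$ and $X_j\cap B_{j-1}=\emptyset$;
\item[(ii)] the vertices of $L_j$ in~$T$ belong to $(B_j\setminus B_{j-1})\cup X_{j-1}\cup X_j$, and the edges of~$L_j$ in~$T$ have both ends in $B_j\setminus B_{j-1}$;
\item[(iii)] one of the two paths of~$L_j$ is a run in~$T$.
\end{description}
\end{lemma}

\begin{proof}
Let $\rho_1<\dots<\rho_m$ be the rungs of~$T$. Then $\rho_1$ joins the first runs of~$T$ on the two paths, and $\rho_m$ joins the last ones. Let $X_0$ be the first slice of~$T$.

Consecutive rungs $\rho_i$ and~$\rho_{i+1}$ are incident with a common run~$R_i$. Otherwise no run would be incident both with one of $\rho_1,\dots,\rho_i$ and with one of $\rho_{i+1},\dots,\rho_m$, and the run graph would be disconnected. Let $S_1,\dots,S_q$ be the sequence $R_1,\dots,R_{m-1}$ with consecutive repetitions removed. If $m=1$, put $q=1$ and let $S_1$ be either run of~$T$. Let $X_q$ be the last slice of~$T$.

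For $1\le j<q$, let $i(j)$ be the index at which the sequence changes from $R_{i(j)-1}=S_j$ to $R_{i(j)}=S_{j+1}$. Then $2\le i(1)<\dots<i(q-1)\le m-1$. The rung $\rho_{i(j)}$ joins $S_j$ and~$S_{j+1}$, so these runs lie on different paths. Choose an edge $e_j$ of this rung, and let $B_j$ be the half of~$T$ defined by~$e_j$ that contains~$S_j$. Let $X_j$ consist of the last vertex of~$S_j$ and the first vertex of~$S_{j+1}$.

Call a run \emph{$j$-early} if it is incident with some~$\rho_i$ with $i<i(j)$, and \emph{$j$-late} if it is incident with some~$\rho_i$ with $i>i(j)$. Every run of~$T$ is of one of these kinds. The $j$-early runs are connected to~$S_j$ through rungs before~$\rho_{i(j)}$, so they lie in~$B_j$. Likewise the $j$-late runs are connected to~$S_{j+1}$ through rungs after~$\rho_{i(j)}$, so they lie outside~$B_j$. By the order of the rungs, $S_j$ is the last $j$-early run on its path, $S_{j+1}$ is the first $j$-late run on its path, and on both paths all $j$-early runs precede all $j$-late runs.

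Consequently, up to~$X_j$ the linkage meets~$T$ only in $B_j\cup X_j$, and the edges of~$T$ it uses there have both ends in~$B_j$. From $X_j$ onwards it meets~$B_j$ only in~$X_j$, and uses no edge of~$T$ with an end in~$B_j$. Applying this to $j-1$ and to~$j$ gives~(ii).

For $j<q$, the slice $X_{j-1}$ lies in the two runs joined by $\rho_1$ or by~$\rho_{i(j-1)}$, and these are $j$-early. For $j>1$, the slice $X_j$ lies in the two runs joined by $\rho_{i(j)}$ or by~$\rho_m$, and these are $(j-1)$-late. This proves~(i) and shows that the slices appear in order. The sets are nested as well: for $j+1<q$, the edge $e_{j+1}$ lies outside~$B_j$, so $B_j$ is connected in $T-e_{j+1}$, and it contains the $(j+1)$-early run~$S_j$.

Finally, $S_1$ is incident with~$\rho_1$ and $S_q$ with~$\rho_m$. Hence for every~$j$ the first vertex of~$S_j$ is in~$X_{j-1}$ and its last vertex is in~$X_j$, which proves~(iii).
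\end{proof}

\subsection{Combining Linkages}\label{sec:combine}

We now describe the pieces of a solution without referring to the solution itself.

\begin{definition}[\bf Gates, steps and cells]
A \emph{region} is the union of the vertex sets of some negative trees and of at most one half of a negative tree. A \emph{gate} is a pair $(A,X)$, where $A$ is a region and $X$ is $X_s$, $X_t$, or a set of two vertices of one negative tree. There is a \emph{step} from the gate $(A,X)$ to the gate $(A',X')$ if
\[
A\subseteq A',\qquad X\ne X_t,\qquad X'\ne X_s,\qquad X\cap V^-\subseteq A',\qquad X'\cap A=\emptyset .
\]
Put $B=A'\setminus A$. The \emph{cell} of the step is obtained from~$G$ by deleting the vertices of $V^-\setminus(B\cup X\cup X')$ and all negative edges that do not have both ends in~$B$. A \emph{piece} for the step is an $(X,X')$-linkage in the cell. A \emph{chain} is a sequence of consecutive steps from $(\emptyset,X_s)$ to a gate of the form $(A,X_t)$.
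\end{definition}

Pieces for different steps of a chain may intersect outside~$V^-$ in an arbitrary way. The next lemma shows that this does no harm.

\begin{lemma}\label{lem:glue}
Given a chain with gates $(A_0,X_0),\dots,(A_q,X_q)$ and a piece $L_i$ for its $i$-th step for each~$i$, we can find in polynomial time a linkage of weight at most $\sum_{i=1}^q w(L_i)$.
\end{lemma}

\begin{proof}
Let $H$ be the multiset union of the pieces. The sets $A_i\setminus A_{i-1}$ are pairwise disjoint, so no negative edge is repeated in~$H$. The vertices of odd degree in~$L_i$ form the set $X_{i-1}\triangle X_i$, so those of~$H$ are the four terminals. By Lemma~\ref{lem:free} it suffices to show that the graph $G'=(V,H\cup E^-)$ contains a linkage, which a maximum flow computation will then find. By Menger's theorem, we must show that no single vertex~$z$ meets all paths from $X_s$ to~$X_t$ in~$G'$.

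Let $R$ be the set of vertices reachable from $X_s\setminus\{z\}$ in $G'-z$. Since one of the paths of~$L_i$ avoids~$z$, we have
\begin{equation}\label{eq:reach}
X_{i-1}\setminus\{z\}\subseteq R\quad\Longrightarrow\quad X_i\cap R\ne\emptyset .
\end{equation}
If $z\notin V^-$, then for $0<i<q$ the two vertices of~$X_i$ are joined by a negative path avoiding~$z$. Thus $X_i\cap R\ne\emptyset$ implies $X_i\subseteq R$, and induction using~\eqref{eq:reach} gives $X_t\cap R\ne\emptyset$.

Now let $z\in V^-$. We may assume that $z$ lies on some piece. Let $L_i$ and~$L_j$ be the first and the last piece containing it.

\begin{claim}\label{clm:interval}
If $i\le h<j$, then $z\in X_h$.
\end{claim}
\begin{claimproof}
From $z\in V(L_i)$ and $X_{i-1}\cap V^-\subseteq A_i$ we get $z\in A_i\cup X_i$. From $z\in V(L_j)$ and $X_j\cap A_{j-1}=\emptyset$ we get that $z\notin A_{j-1}$ or $z\in X_{j-1}$. If $z\notin A_h$, then $z\in X_i\subseteq A_{i+1}$, which forces $h=i$. If $z\in A_h$, then $z\in X_{j-1}$ and hence $z\notin A_{j-2}$, which forces $h=j-1$. In both cases $z\in X_h$.
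\end{claimproof}

The pieces before~$L_i$ avoid~$z$, so $X_{i-1}\subseteq R$. For $i\le h<j$, Claim~\ref{clm:interval} shows that $X_h\cap R\ne\emptyset$ implies $X_h\setminus\{z\}\subseteq R$. Repeated use of~\eqref{eq:reach} therefore gives $X_j\cap R\ne\emptyset$. The pieces after~$L_j$ avoid~$z$, so $X_t\cap R\ne\emptyset$.
\end{proof}

We only need pieces of two special kinds. A piece is \emph{threaded} if one of its paths has no non-negative edge. A step is \emph{detached} if $B$ is a union of vertex sets of negative trees and the sets $B$, $X$ and~$X'$ are pairwise disjoint. The cell of a detached step is a normal instance with terminal sets $X$ and~$X'$. A piece is \emph{admissible} if it is threaded, or if its step is detached and it is a simple linkage of the cell.

\begin{lemma}\label{lem:decompose}
If a normal instance has a linkage, then some minimum-weight linkage is the edge-disjoint union of admissible pieces for the steps of a chain.
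\end{lemma}

\begin{proof}
Take $L$ as in Section~\ref{sec:rungs}, and order the shared trees according to Lemma~\ref{lem:order}. List $X_s$, then the slices given by Lemma~\ref{lem:shared} for each shared tree in turn, and finally~$X_t$. These slices cut $L$ into portions. A portion is \emph{internal} if it lies between two slices of the same shared tree, and \emph{connecting} otherwise. An internal portion meets no other shared tree, and a connecting portion meets shared trees only in its two slices. The run of a private tree avoids all listed slices, so it lies in exactly one portion.

Starting from the empty set, define the regions as follows. At each portion, add the vertex sets of the private trees that it meets. If it is the portion~$L_j$ of Lemma~\ref{lem:shared} for some shared tree, add also $B_j\setminus B_{j-1}$. Pair each slice with the region built so far.

For an internal portion, properties (i), (ii) and~(iii) of Lemma~\ref{lem:shared} say, respectively, that we have a step, that the portion is a piece for it, and that this piece is threaded. A connecting portion starts at~$X_s$ or in a tree that has been added completely, and it ends at~$X_t$ or in a tree no part of which has been added. Only private trees are added at this portion. Hence it is a simple piece for a detached step.
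\end{proof}

\section{A Single-Exponential Algorithm for Two Paths}\label{sec:alg}

This section proves Theorem~\ref{thm:main}. We first describe the algorithm in terms of a subroutine for simple linkages, and then develop that subroutine.

\subsection{The Algorithm}\label{sec:outer}

The subroutine is provided by the following theorem, proved in Section~\ref{sec:simple}.

\begin{theorem}\label{thm:simple}
Given a normal instance, we can find a simple linkage of minimum weight, or decide that there is none, in $20^c\,n^{O(1)}$ time.
\end{theorem}

A minimum-weight threaded piece for a given step can be found in polynomial time. Try all $u\in X$ and $u'\in X'$. The cell contains at most one $(u,u')$-path~$Q$ without non-negative edges. If $Q$ exists, compute a shortest path from $X\setminus\{u\}$ to $X'\setminus\{u'\}$ in the cell with $V(Q)$ deleted. This is a shortest path problem in an undirected conservative graph, which is solvable in strongly polynomial time~\cite[Section~29.2]{Schrijver}. Together with Theorem~\ref{thm:simple}, this gives a minimum-weight admissible piece for every step, and leads to Algorithm~\ref{alg:main}.

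\begin{algorithm}[ht]
\caption{Solving \DISP{}.}\label{alg:main}
\begin{algorithmic}[1]
\ForAll{normal instances given by Lemma~\ref{lem:normal}}
  \State Build the digraph whose vertices are the gates and whose arcs are the steps.
  \ForAll{steps}
    \State Compute a minimum-weight admissible piece. Delete the step if there is none.
  \EndFor
  \If{a chain remains}
    \State Find a chain whose pieces have minimum total weight.\label{line:chain}
    \State Turn it into a linkage by Lemma~\ref{lem:glue}, and record the resulting pair of $(s,t)$-paths.
  \EndIf
\EndFor
\State \Return the lightest recorded pair, or report that there is no solution.
\end{algorithmic}
\end{algorithm}

\subsection{Potentials from a Packing of Cuts}\label{sec:potentials}

In Sections~\ref{sec:potentials} and~\ref{sec:simple} we work with a fixed normal instance. We assume $c\ge2$, which can be arranged by adding isolated negative edges.

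For $U\subseteq V$, a \emph{$U$-join} is an edge set whose vertices of odd degree are exactly those of~$U$. A set family is \emph{laminar} if any two of its members are nested or disjoint. We use the min-max theorem of Edmonds and Johnson~\cite{EJ} in the following form. See~\cite{TVZ} for the computation of a laminar dual solution in strongly polynomial time; disconnected graphs can be treated componentwise.

\begin{theorem}[\cite{EJ,TVZ}]\label{thm:EJ}
Let $\ell\colon E\to\mathbb{Q}_{\ge0}$, and let $U\subseteq V$ be such that $G$ has a $U$-join. In strongly polynomial time one can compute a laminar family~$\mathcal K$ of sets $K\subseteq V$ with $|K\cap U|$ odd, and numbers $y_K>0$, such that $\sum_{K:\,e\in\delta(K)}y_K\le\ell(e)$ for every edge~$e$, and $\sum_K y_K$ is the minimum $\ell$-weight of a $U$-join.
\end{theorem}

Such packings are the classical certificates of conservativeness~\cite{Seymour,Sebo}. We use them to obtain separate potentials $\alpha$ and~$\beta$ for entering and for leaving a negative tree.

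\begin{lemma}\label{lem:potentials}
In $2^cn^{O(1)}$ time we can compute a symmetric function $\mu\ge0$, defined on the pairs of (not necessarily distinct) vertices that lie in a common negative tree, and a list of at most $2^c$ pairs of functions $\alpha,\beta\colon V^-\to\mathbb{Q}$, with the following properties.
\begin{description}
\item[(P1)] For $a,b,x\in V(T)$, the minimum of $\mu(a,b)$, $\mu(a,x)$ and $\mu(x,b)$ is attained at least twice.
\item[(P2)] For every listed pair and all $a,b\in V(T)$ we have $\beta(b)-\alpha(a)+\mu(a,b)\ge w(T[a,b])$.
\item[(P3)] For every listed pair, every path~$Q$ in $G-E^-$ between vertices $b$ and~$a$ of different negative trees satisfies $w(Q)\ge\alpha(a)-\beta(b)$.
\item[(P4)] For any choice of $a_T,b_T\in V(T)$, $T\in\T$, some listed pair gives equality in~\textup{(P2)} for all $(a_T,b_T)$ simultaneously.
\end{description}
\end{lemma}

\begin{proof}
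Apply Theorem~\ref{thm:EJ} with $\ell=|w|$ and with $U$ the set of vertices of odd degree in~$E^-$. For every $U$-join~$J$, Lemma~\ref{lem:even} gives $\ell(J)-\ell(E^-)=w(J\triangle E^-)\ge0$. So $E^-$ is a minimum $U$-join. Each $\delta(K)$ with $K\in\mathcal K$ contains an odd number of negative edges, and hence
\[
\ell(E^-)=\sum_K y_K\le\sum_K y_K\,|\delta(K)\cap E^-|\le\ell(E^-).
\]
Thus each $\delta(K)$ contains exactly one negative edge, and the packing inequality is tight for every negative edge.

We call the members $K\in\mathcal K$ \emph{cuts}, with \emph{sides} $K$ and $V\setminus K$ and \emph{value}~$y_K$. A cut is \emph{owned} by the tree that contains its negative edge. It splits the vertex set of its owner and of no other negative tree. Let $d(u,v)$ be the total value of the cuts separating $u$ from~$v$. Then
\begin{equation}\label{eq:d}
w(T[a,b])=-d(a,b)\quad\text{for $a,b\in V(T)$},\qquad w(Q)\ge d(u,v)\quad\text{for $(u,v)$-paths $Q$ in $G-E^-$}.
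\end{equation}
By laminarity, two sides that contain a common vertex and avoid a common vertex are nested.

\begin{claim}\label{clm:gamma}
We can compute a tree $\Gamma$ on the vertex set~$\T$ such that no cut owned by a tree~$T$ separates two negative trees lying in the same component of $\Gamma-T$.
\end{claim}
\begin{claimproof}
Represent $\mathcal K$ by the rooted tree~$\Theta$ with node set $\mathcal K\cup\{V\}$, in which the parent of a set is the smallest set properly containing it. Identify each cut with the edge to its parent, and map each $v\in V$ to the smallest node containing it. A cut separates two vertices exactly when it lies on the path of~$\Theta$ between their images.

Let $\Theta_T$ be the smallest subtree containing the image of~$V(T)$. Its edges are the cuts owned by~$T$. So the subtrees $\Theta_T$ partition the edges of~$\Theta$, and the graph joining two negative trees when their subtrees share a node is connected. Let $\Gamma$ be a spanning tree of this graph. For a component of $\Gamma-T$, the union of the corresponding subtrees is connected and contains no cut owned by~$T$.
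\end{claimproof}

Call a cut \emph{pendant} if one of its sides meets no negative tree other than its owner, and \emph{inner} otherwise. For each $T\in\T$ choose a neighbor $\nu(T)$ of~$T$ in~$\Gamma$. By the inequality of arithmetic and geometric means, the number of choices for~$\nu$ is
\[
\prod_{T\in\T}\deg_\Gamma(T)\le\Bigl(\frac{2c-2}{c}\Bigr)^c<2^c .
\]
The \emph{far side} of a cut owned by~$T$ is the side that does not contain~$\nu(T)$. For a pendant cut this is the side meeting no other negative tree, whatever $\nu$ is.

For $v\in V^-$, let $h(v)$ and~$\pi(v)$ be the total values of the pendant cuts and of the inner cuts, respectively, whose far side contains~$v$. For $a,b\in V(T)$, let $\mu(a,b)$ be twice the total value of the pendant cuts whose far side contains both $a$ and~$b$. Note that $h$ and~$\mu$ do not depend on~$\nu$. For each~$\nu$ we list the pair
\[
\alpha=h-\pi,\qquad\beta=-h-\pi .
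\]

For (P1), consider the far sides of pendant cuts that contain~$x$. They all avoid $\nu(T)$, so they form a chain under inclusion. Those containing~$a$ form a final segment of this chain, and so do those containing~$b$. The members of the shorter segment contain both $a$ and~$b$, so $\mu(a,b)\ge\min\{\mu(a,x),\mu(x,b)\}$. Permuting $a,b,x$ gives~(P1).

For (P2), write
\[
\beta(b)-\alpha(a)+\mu(a,b)=-\bigl(h(a)+h(b)-\mu(a,b)\bigr)-\bigl(\pi(b)-\pi(a)\bigr).
\]
The first bracket is the total value of the pendant cuts separating $a$ and~$b$. The second is at most the total value of the inner cuts separating them. So (P2) follows from~\eqref{eq:d}. Equality holds if $b$ is on the far side of every inner cut separating $a$ and~$b$.

In (P3) the vertices $a$ and~$b$ are in different trees, so no pendant cut has both on its far side. The pendant cuts separating them thus have total value $h(a)+h(b)$. The inner cuts separating them have total value at least $\pi(b)-\pi(a)$. By~\eqref{eq:d}, $w(Q)\ge h(a)+h(b)+\pi(b)-\pi(a)=\alpha(a)-\beta(b)$.

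For (P4), fix $T$ and consider the inner cuts that separate $a_T$ and~$b_T$; they are owned by~$T$. If there are none, any $\nu(T)$ will do. Otherwise their sides containing~$a_T$ form a chain, and the smallest of these sides contains a negative tree $T'\ne T$. Let $\nu(T)$ be the neighbor of~$T$ on the path from $T$ to~$T'$ in~$\Gamma$. By Claim~\ref{clm:gamma}, $\nu(T)$ is on the same side of each of these cuts as~$T'$, and hence as~$a_T$. So $b_T$ is on the far side of all of them, as required.
\end{proof}

\subsection{Computing Simple Linkages}\label{sec:simple}

Fix a pair $(\alpha,\beta)$ from Lemma~\ref{lem:potentials}, and set $\alpha(v)=\beta(v)=0$ for $v\notin V^-$. We translate simple linkages into the language of flows.

\begin{definition}[\bf Routes]
The digraph $N_0$ has nodes $v^\inn$ and~$v^\out$ for each $v\in V$. For $v\notin V^-$ it has an arc $(v^\inn,v^\out)$ of cost~$0$. For each ordered pair $(u,v)$ such that $uv$ is a non-negative edge, $u\notin X_t$ and $v\notin X_s$, it has an arc $(u^\out,v^\inn)$ of cost $w(uv)+\beta(u)-\alpha(v)$.

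For $a,b\in V(T)$, possibly equal, the \emph{passage} $(a,b)$ through~$T$ is an additional arc $(a^\inn,b^\out)$. A \emph{route} is a pair of arc-disjoint directed paths from $\{s_1^\inn,s_2^\inn\}$ to $\{t_1^\out,t_2^\out\}$, made of arcs of~$N_0$ and of at most one passage through each negative tree.
\end{definition}

Replacing each passage $(a,b)$ by $T[a,b]$ is a bijection from routes to simple linkages. Suppose that each passage $(a,b)$ costs $\mu(a,b)$. Then the cost of a route is the weight of its non-negative edges plus the sum of $\beta(b)-\alpha(a)+\mu(a,b)$ over its passages. By~(P2) this is at least the weight of the corresponding linkage. By~(P4), for any given simple linkage there is a listed pair for which equality holds. It therefore suffices to find a cheapest route for each listed pair.

\paragraph*{Tariffs.}
Our search modifies the costs of the passages until they can be expressed by a flow network.

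\begin{definition}[\bf Tariff]
A \emph{tariff} for~$T$ is a function $\kappa\colon V(T)\times V(T)\to\mathbb{Q}\cup\{\infty\}$ with $\kappa\ge\mu$, given in one of the following forms.
\begin{description}
\item[Type 0:] $\kappa=\mu$. We put $g(a)=0$.
\item[Type 1,] with \emph{pivot} $p\in V(T)$: $\kappa(a,b)=\mu(a,p)$ if $\mu(a,b)\le\mu(a,p)$, and $\kappa(a,b)=\infty$ otherwise. We put $g(a)=\mu(a,p)$.
\item[Type 2:] $\kappa(a,b)=\gamma_1(a)+\gamma_2(b)$ for some $\gamma_1,\gamma_2\colon V(T)\to\mathbb{Q}_{\ge0}\cup\{\infty\}$.
\end{description}
Tariffs of types 0 and~1 are \emph{open}, and those of type~2 are \emph{closed}. For an open tariff, the \emph{surplus} of a passage is $\sigma(a,b)=\kappa(a,b)-g(a)\ge0$.
\end{definition}

The next lemma supplies the two outcomes on which we will branch. It is the only place where (P1) is used.

\begin{lemma}\label{lem:refine}
Given an open tariff~$\kappa$ for~$T$ and $x\in V(T)$, we can compute a closed tariff~$\kappa'$ and a tariff~$\kappa''$ whose type is one higher than that of~$\kappa$, such that for all $a,b\in V(T)$:
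\begin{description}
\item[(i)] $\kappa'(x,b)\le\kappa(x,b)$;
\item[(ii)] if $\sigma(x,b)>\sigma(a,b)$, then $\kappa''(a,b)\le\kappa(a,b)$.
\end{description}
\end{lemma}

\begin{proof}
Let $\kappa'(x,b)=\mu(x,b)$, and let $\kappa'(a,b)=\infty$ for $a\ne x$. This is a closed tariff satisfying~(i).

If $\kappa$ has type~0, let $\kappa''$ be the tariff of type~1 with pivot~$x$. The hypothesis of~(ii) says that $\mu(x,b)>\mu(a,b)$. Then $\mu(a,x)=\mu(a,b)$ by~(P1), so $\kappa''(a,b)=\mu(a,b)=\kappa(a,b)$.

If $\kappa$ has type~1 with pivot~$p$, let $C=\{v\in V(T):\mu(v,x)>\mu(p,x)\}$. Define $\kappa''(a,b)=\mu(a,x)$ if $a\notin C$ and $b\in C$, and $\kappa''(a,b)=\infty$ otherwise. In the first case $\mu(a,x)<\mu(b,x)$, so $\kappa''(a,b)=\mu(a,b)$ by~(P1). Hence $\kappa''$ is a closed tariff.

To check~(ii), note that $\sigma$ takes only the values $0$ and~$\infty$. So the hypothesis says that $\mu(a,b)\le\mu(a,p)$ and $b\in C$. If $a$ were in~$C$, then (P1) would give
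\[
\mu(a,b)\ge\min\{\mu(a,x),\mu(b,x)\}>\mu(p,x)=\mu(a,p),
\]
a contradiction. Thus $a\notin C$, and $\kappa''(a,b)=\mu(a,b)\le\kappa(a,b)$.
\end{proof}

\paragraph*{States and probes.}
A \emph{state} assigns a tariff to each negative tree, and a tree is called open or closed according to its tariff. In a given state, passages are charged according to the tariffs, and only routes of finite cost are considered. In the \emph{initial state} all tariffs have type~0.

The \emph{network}~$N$ of a state is obtained from~$N_0$ as follows. For each closed tree~$T$, add two nodes $T^\inn,T^\out$ and an arc $(T^\inn,T^\out)$ of cost~$0$. Add also the arcs $(a^\inn,T^\inn)$ of cost $\gamma_1(a)$ and $(T^\out,b^\out)$ of cost $\gamma_2(b)$ for all $a,b\in V(T)$ for which these costs are finite. We identify a traversal of this gadget with the corresponding passage. Arc-disjoint paths can use at most one passage through a closed tree. The network has no passages through open trees.

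The \emph{start nodes} of~$N$ are $s_1^\inn$, $s_2^\inn$, and the nodes $b^\out$ for vertices $b$ of open trees. No arc enters them. The \emph{end nodes} are $t_1^\out$, $t_2^\out$, and the nodes $a^\inn$ for vertices $a$ of open trees. No arc leaves them. Each end node has a non-negative \emph{price}: that of $a^\inn$ is $g(a)$, and that of $t_i^\out$ is $\Lambda=\max_{v}|\beta(v)|$.

A \emph{flow} from a set of start nodes to a set of end nodes is a set of arcs in which each of these start nodes has out-degree one, each of these end nodes has in-degree one, and every other node has equal in- and out-degree. It decomposes into arc-disjoint directed paths and cycles. Its cost is the sum of the costs of its arcs and the prices of its end nodes.

\begin{lemma}\label{lem:nonneg}
\textup{(a)} Add to $N$ at most one passage $(a,b)$ through each open tree, with cost at least $\mu(a,b)$. Then no directed cycle has negative cost.

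\textup{(b)} Let $b$ be a vertex of an open tree~$T$, and let $Q$ be a directed path of~$N$ from $b^\out$ to an end node~$z$, regarded as a flow. If $z=a^\inn$ with $a\in V(T)$, then $\cost(Q)\ge-\sigma(a,b)$. Otherwise $\cost(Q)\ge0$.
\end{lemma}

\begin{proof}
(a) A directed cycle uses at most one passage through each tree. Replacing its passages by tree paths gives a closed walk in~$G$ that repeats no negative edge. By~(P2), the cost of the cycle is at least the weight of this walk, which is non-negative by Lemma~\ref{lem:even}.

(b) In the first case, apply~(a) to the cycle formed by~$Q$ and the passage $(a,b)$ with cost $\mu(a,b)$. Including the price of~$z$, we get $\cost(Q)\ge g(a)-\mu(a,b)\ge-\sigma(a,b)$.

In the second case, the passages on~$Q$ have non-negative cost, and they cut $Q$ into subpaths of~$N_0$. A subpath that ends in a negative tree starts in a different one, so its cost is non-negative by~(P3). A subpath ending at some $t_i^\out$ has cost at least $-\Lambda$, which is offset by the price of~$t_i^\out$.
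\end{proof}

A \emph{probe} of a state is a flow of minimum cost among all flows from $\{s_1^\inn,s_2^\inn\}$ to any two end nodes. By Lemma~\ref{lem:nonneg}(a) we may take it to consist of two paths, and it is found by one minimum-cost flow computation with unit capacities. If the state has a route, then it has a probe: follow each path of the route up to its first end node.

Fix a probe, and let $Y$ be the set of its two end nodes. For each $x^\inn\in Y$, apply Lemma~\ref{lem:refine} to~$x$ and the tariff of the open tree containing~$x$. Replacing this tariff by~$\kappa'$ or by~$\kappa''$ gives two new states. The at most four states so obtained are the \emph{children} of the current state. The following lemma is the core of our algorithm.

\begin{lemma}\label{lem:exchange}
Suppose that a state has a route, and let $\omega$ be the minimum cost of its routes. Let $M$ be its probe. Then either $M$ ends at $\{t_1^\out,t_2^\out\}$ and is a route of cost~$\omega$, or some child has a route of cost at most~$\omega$.
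\end{lemma}

\begin{proof}
Assume that no child has a route of cost at most~$\omega$. Among the routes of cost~$\omega$, let $L$ be one passing through the fewest open trees, and let $\U$ be the set of these trees. For $T\in\U$, let $(a_T,b_T)$ be the passage of~$L$ through~$T$, and let $\sigma_T$ be its surplus. Whenever $x^\inn\in Y$ and $x\in V(T)$, we have
\begin{equation}\label{eq:good}
T\in\U,\qquad x\ne a_T,\qquad\sigma(x,b_T)\le\sigma_T .
\end{equation}
Indeed, if one of these failed, then by Lemma~\ref{lem:refine} the cost of~$L$ in one of the children would be at most~$\omega$.

If $\U=\emptyset$, then $Y=\{t_1^\out,t_2^\out\}$ by~\eqref{eq:good}. In this case $M$ is a route, and $L$ is one of the flows among which $M$ is cheapest, so we are done. We assume $\U\ne\emptyset$ and derive a contradiction.

Let $J$ be obtained from~$L$ by deleting its passages through open trees. It is a flow from $\{s_1^\inn,s_2^\inn\}\cup\{b_T^\out:T\in\U\}$ to $\{t_1^\out,t_2^\out\}\cup\{a_T^\inn:T\in\U\}$, and
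\begin{equation}\label{eq:costJ}
\cost(J)+\sum_{T\in\U}\sigma_T=\omega+2\Lambda .
\end{equation}
Consider the digraph formed by the arcs of $M\setminus J$ and the reversed arcs of $J\setminus M$. Using~\eqref{eq:good}, we find that out-degree minus in-degree equals
\begin{itemize}
\item $+1$ at each $a_T^\inn$ with $T\in\U$, and at each $t_i^\out\notin Y$;
\item $-1$ at each $b_T^\out$ with $T\in\U$, and at each $x^\inn\in Y$;
\item $0$ at all other nodes.
\end{itemize}
Hence this digraph contains arc-disjoint directed paths $W_T$, $T\in\U$, where $W_T$ starts at~$a_T^\inn$ and the paths end at distinct nodes of the second kind. By~\eqref{eq:good}, the last node of~$W_T$ belongs to a tree of~$\U$, which we denote by~$f(T)$. We regard $W_T$ as a subset of $M\triangle J$.

Both $J\triangle W_T$ and $M\triangle W_T$ are flows. In passing to them, the end node $a_T^\inn$ moves from $J$ to~$M$. If $W_T$ ends at $x^\inn\in Y$, then this end node moves from $M$ to~$J$. Otherwise the start node $b_{f(T)}^\out$ moves from $J$ to~$M$. The total cost is preserved, so we may define
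\[
\Delta_T=\cost(J\triangle W_T)-\cost(J)=\cost(M)-\cost(M\triangle W_T).
\]

\begin{claim}\label{clm:delta}
If $W_T$ ends in~$Y$, then $\Delta_T\le0$. Otherwise $\Delta_T\le\sigma_{f(T)}$.
\end{claim}
\begin{claimproof}
In the first case $M\triangle W_T$ is a flow from $\{s_1^\inn,s_2^\inn\}$ to two end nodes, so it costs at least as much as~$M$.

In the second case put $T'=f(T)$. Then $M\triangle W_T$ is a flow from $\{s_1^\inn,s_2^\inn,b_{T'}^\out\}$ to $Y\cup\{a_T^\inn\}$. Decompose it into three paths and some cycles. The two paths starting at $s_1^\inn$ and~$s_2^\inn$ together cost at least as much as~$M$, and the cycles have non-negative cost. If the third path ends at some $a^\inn$ with $a\in V(T')$, then $a=a_{T'}$ or $a^\inn\in Y$, so $\sigma(a,b_{T'})\le\sigma_{T'}$ by~\eqref{eq:good}. Wherever it ends, Lemma~\ref{lem:nonneg}(b) thus shows that its cost is at least $-\sigma_{T'}$.
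\end{claimproof}

The map $f\colon\U\to\U$ has a cycle, that is, a non-empty set $\C\subseteq\U$ that it permutes. Let
\[
J'=J\triangle\bigcup_{T\in\C}W_T .
\]
This is a flow of cost $\cost(J)+\sum_{T\in\C}\Delta_T$. Each $T'\in\C$ has lost its end node $a_{T'}^\inn$, and exactly one path $W_T$ with $T\in\C$ ends in~$T'$. If this path ends at $b_{T'}^\out$, then $J'$ has neither a start node nor an end node in~$T'$, and we call $T'$ \emph{dropped}. Otherwise $J'$ has a new end node $x^\inn\in Y$ in~$T'$ and still has the start node $b_{T'}^\out$, and we call $T'$ \emph{redirected}.

Add to~$J'$ the passage $(x,b_{T'})$ for each redirected tree~$T'$, and the old passage for each tree of $\U\setminus\C$. The cost of a passage is the price of the end node it leaves plus its surplus. By~\eqref{eq:good}, the surplus of the passage added for a tree~$T'$ is at most~$\sigma_{T'}$. By Claim~\ref{clm:delta}, $\sum_{T\in\C}\Delta_T$ is at most the sum of $\sigma_{T'}$ over the dropped trees. So by~\eqref{eq:costJ}, the arcs of the resulting set have total cost at most
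\[
\cost(J)+\sum_{T\in\U}\sigma_T-2\Lambda=\omega .
\]
This set decomposes into a route~$L'$ and some cycles, which have non-negative cost by Lemma~\ref{lem:nonneg}(a). Hence $L'$ has cost~$\omega$.

Every open tree that $L'$ passes through belongs to~$\U$, so by the choice of~$L$ it passes through all trees of~$\U$. In particular no tree is dropped. As $\C\ne\emptyset$, the route $L'$ uses a passage $(x,b_{T'})$ with $x^\inn\in Y$. By Lemma~\ref{lem:refine}(i) it has cost at most~$\omega$ in one of the children, a contradiction.
\end{proof}

\begin{algorithm}[ht]
\caption{$\textsc{Search}(\Sigma)$, where $\Sigma$ is a state.}\label{alg:search}
\begin{algorithmic}[1]
\State Compute a probe $M$ of $\Sigma$. If there is none, \Return.
\If{$M$ ends at $\{t_1^\out,t_2^\out\}$}
  \State Record the simple linkage corresponding to~$M$.
\Else
  \State Call $\textsc{Search}(\Sigma')$ for every child $\Sigma'$ of~$\Sigma$.
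\EndIf
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
For each pair $(\alpha,\beta)$ of Lemma~\ref{lem:potentials}, run Algorithm~\ref{alg:search} on the initial state. Return the lightest recorded linkage, if there is one.

Suppose that a simple linkage exists, and let $w^\star$ be the minimum weight of one. By~(P4), for some pair the initial state has a route of cost~$w^\star$. By Lemma~\ref{lem:exchange}, the recursion has a branch along which every state has a route of cost at most~$w^\star$, and which ends by recording such a route. Every tariff is at least~$\mu$, so by~(P2) the recorded linkage has weight at most~$w^\star$.

Each call raises the type of a tariff, so the recursion has depth at most~$2c$. Give a state the measure $10^{c_0}4^{c_1}\ge1$, where $c_i$ is the number of its tariffs of type~$i$. The two children arising from one node of~$Y$ together have a fraction $\frac1{10}+\frac4{10}=\frac12$ of the measure of their parent if the tariff has type~0, and a fraction $\frac14+\frac14=\frac12$ if it has type~1. Since $|Y|=2$, the children together have at most the measure of their parent. Thus the recursion has at most $10^c$ leaves. Each call takes polynomial time, and there are at most $2^c$ pairs $(\alpha,\beta)$.
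\end{proof}

\subsection{Assembling the Parts}\label{sec:assemble}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider Algorithm~\ref{alg:main} on one of the normal instances. If a linkage exists, then Lemma~\ref{lem:decompose} gives a chain with admissible pieces whose total weight is the optimum. Conversely, Lemma~\ref{lem:glue} turns any chain with pieces into a linkage of no greater weight. So the algorithm finds a minimum-weight linkage whenever there is one, and it is correct by Lemma~\ref{lem:normal}.

For the running time, we may write $c$ for the number of negative trees in the normal instance, as this changes the bound only by a constant factor. A pair of nested regions is determined by two nested subsets of~$\T$ and at most two halves. Hence there are $3^cn^{O(1)}$ steps, and all threaded pieces are computed in $3^cn^{O(1)}$ time.

The cell of a detached step depends only on $X$, $X'$, and the set $\T'\subseteq\T$ of trees that make up~$B$. We call the algorithm of Theorem~\ref{thm:simple} once for each such triple. The total time for these calls is
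\[
\sum_{\T'\subseteq\T}20^{|\T'|}\,n^{O(1)}=21^c\,n^{O(1)} .
\]

Finally, the digraph of steps is acyclic. Along a directed cycle the region~$A$ would be constant, and no gate $(A,X)$ on the cycle could have $X=X_s$ or $X=X_t$. The step entering such a gate would require $X\cap A=\emptyset$, and the step leaving it would require $X\subseteq A$. So line~\ref{line:chain} is a shortest path computation in an acyclic digraph and takes $3^cn^{O(1)}$ time. The chain it returns has $O(n)$ steps, since by the same argument the region grows in at least one of any two consecutive steps.
\end{proof}

\section{Hardness Results}\label{sec:hard}

Fortune, Hopcroft and Wyllie~\cite{FHW} proved that it is $\NP$-complete to decide whether a digraph has vertex-disjoint directed paths from $s_1$ to~$t_1$ and from $s_2$ to~$t_2$. Their reduction turns a 3-CNF formula with $m$ clauses into a digraph with $O(m)$ vertices, as noted in~\cite{BBLY}. Under ETH, the satisfiability of such formulas cannot be decided in $2^{o(m)}$ time~\cite{IPZ}.

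Adding new vertices $s,t$ and the arcs $(t_2,s)$, $(s,s_1)$, $(t_1,t)$, $(t,s_2)$ reduces this problem to the following one: given a loopless digraph~$D$ on $r$ vertices, decide whether some directed cycle contains both $s$ and~$t$. This problem is therefore $\NP$-complete, and has no $2^{o(r)}$-time algorithm under ETH.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We use non-zero integer weights of absolute value $O(r)$. At the end, each edge of weight $\pm j$ can be replaced by a path of $j$ edges of weight $\pm1$. This keeps the size polynomial and preserves conservativeness, the number of negative trees and the optimum.

Define a graph $G_2$ as follows. For each vertex $v$ of~$D$, take a path $v_\inn v_\md v_\out$ whose two edges have weight~$-r$. For each arc $(u,v)$ of~$D$, add an edge $u_\out v_\inn$ of weight $2r+2$. The terminals are $s_\md$ and~$t_\md$, and there are $r$ negative trees.

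Consider a cycle of~$G_2$ that has $p\ge1$ positive edges and traverses $q$ of the negative paths. Then $q\le p$, and the cycle has weight $2r(p-q)+2p$. In particular $G_2$ is conservative. If the weight is at most~$2r$, then $p=q$. The cycle then alternates between positive edges and negative paths, so it corresponds to a directed cycle of~$D$. Conversely, every directed cycle of~$D$ gives a cycle of weight at most~$2r$. Hence $D$ has a directed cycle through $s$ and~$t$ if and only if $G_2$ has two openly disjoint paths of total weight at most~$2r$ between its terminals. Since $c=r$, this proves~(1).

For $k\ge3$, obtain $G_k$ from~$G_2$ by adding a vertex~$z$, joined to every $v_\md$ by an edge of weight~$-1$. Add also $k-3$ new paths of length two between the terminals, giving each of their edges weight $2r+2$. The negative edges of~$G_k$ form a single tree, in which every path has weight at least $-(2r+2)$. A cycle with $p$ positive edges has at most $p$ maximal negative subpaths, and each positive edge has weight $2r+2$. So $G_k$ is conservative.

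Both terminals have degree exactly~$k$, so $k$ openly disjoint paths between them use all edges at both terminals. Only one of the paths can contain~$z$, so that path is $s_\md\,z\,t_\md$. The $k-3$ new paths must be used as well, and the remaining two paths lie in~$G_2$. Conversely, any two openly disjoint paths between the terminals of~$G_2$ can be completed in this way. Thus $G_k$ has a solution of weight at most $2r-2+(k-3)(4r+4)$ if and only if $D$ has a directed cycle through $s$ and~$t$. This proves~(2).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The complexity of finding $k$ openly disjoint $(s,t)$-paths of minimum weight in a conservative graph with $c$ negative trees is now determined for every~$k$. The problem is polynomial-time solvable for $k=1$. For $k=2$ it can be solved in $2^{O(c)}n^{O(1)}$ time, which is optimal under ETH up to the constant in the exponent. For $k\ge3$ it is $\NP$-hard already for $c=1$.

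We have not optimized the base~$21$ or the polynomial factor in Theorem~\ref{thm:main}. Can the base be lowered to~$2$, matching the bounds for shortest odd cycles~\cite{SS} and for shortest paths in mixed graphs~\cite{Kiraly}? It would also be interesting to know whether the potentials of Section~\ref{sec:potentials} lead to a fixed-parameter algorithm, with parameter~$c$, for the shortest odd path problem studied in~\cite{JKMPSY}.

\begin{thebibliography}{99}

\bibitem{BBLY}
J.~Bang-Jensen, T.~Bellitto, W.~Lochet, and A.~Yeo.
The directed 2-linkage problem with length constraints.
arXiv:1907.00817, 2019.

\bibitem{EJ}
J.~Edmonds and E.~L.~Johnson.
Matching, Euler tours and the Chinese postman.
\emph{Mathematical Programming}, 5:88--124, 1973.

\bibitem{FHW}
S.~Fortune, J.~Hopcroft, and J.~Wyllie.
The directed subgraph homeomorphism problem.
\emph{Theoretical Computer Science}, 10:111--121, 1980.

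\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{Journal of Computer and System Sciences}, 63:512--530, 2001.

\bibitem{JKMPSY}
A.~J\"uttner, Cs.~Kir\'aly, L.~M.~Mendoza-Cadena, Gy.~Pap, I.~Schlotter, and Y.~Yamaguchi.
Shortest odd paths in undirected graphs with conservative weight functions.
\emph{Discrete Applied Mathematics}, 357:34--50, 2024.

\bibitem{Kiraly}
Z.~Kir\'aly.
Shortest paths in nearly conservative digraphs.
arXiv:1409.7033, 2014.

\bibitem{Sch}
I.~Schlotter.
Shortest two disjoint paths in conservative graphs.
\emph{Algorithmica}, 88(2), article~31, 2026.
Preliminary version in STACS 2024. We refer to the version arXiv:2307.12602.

\bibitem{SS}
I.~Schlotter and A.~Seb\H{o}.
Odd paths, cycles and $T$-joins: connections and algorithms.
arXiv:2211.12862, 2022.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
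Springer, 2003.

\bibitem{Sebo}
A.~Seb\H{o}.
Potentials in undirected graphs and planar multiflows.
\emph{SIAM Journal on Computing}, 26:582--603, 1997.

\bibitem{Seymour}
P.~D.~Seymour.
On odd cuts and plane multicommodity flows.
\emph{Proceedings of the London Mathematical Society}, 42:178--192, 1981.

\bibitem{Suurballe}
J.~W.~Suurballe.
Disjoint paths in a network.
\emph{Networks}, 4:125--145, 1974.

\bibitem{TVZ}
V.~Traub, J.~Vygen, and R.~Zenklusen.
Reducing Path TSP to TSP.
In \emph{Proceedings of STOC 2020}. arXiv:1907.10376.

\end{thebibliography}
\end{document}
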